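\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\saw}[1]{(\!(#1)\!)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title{Spectrum and multiplicity of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of a reducible plane curve singularity does not determine its topological type. We consider the problem whether it determines the multiplicity. The eigenvalues of the monodromy suffice unless the curve has exactly two tangents. We express certain combinations $\nu_k$ of Fourier coefficients of the spectrum as sums over the edges of the resolution graph. They are positive for $2\le k<m$, where $m$ is the multiplicity. For two tangents we prove that $\nu_m\le0$ under an explicit condition on the graph. This gives a rule which reads the multiplicity from the spectrum. It applies, in particular, to every curve whose multiplicity is a power of two, and to every curve of prime multiplicity $m$ with at most $m/20$ smooth branches.
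\end{abstract}

The spectrum of an isolated hypersurface singularity comes from the mixed Hodge structure on its vanishing cohomology \cite{St}. For plane curves it was computed in terms of an embedded resolution in \cite{SSS}, where it was also shown that topologically different curves can have equal spectra. Even the integral Seifert form does not determine the topological type \cite{DM}. One can still ask whether the spectrum determines the multiplicity. By A'Campo's formula \cite{AC}, the multiplicity is the least $k\ge1$ for which the $k$-th power of the monodromy has non-zero Lefschetz number, provided that the number of tangents is not two. For two tangents the first exceptional component does not contribute to that formula.

An affirmative answer for all curves is announced in the preprint \cite{Ke}, among applications of a decomposition of the spectrum into spectra of basic types. Many of the proofs are deferred there to a later version. Moreover, such a decomposition is not unique (see the Remark in Section~1), and we know of no complete proof.

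Here we give an explicit spectral invariant $M$ such that $m\le M$ for every curve of multiplicity $m$ (Corollary~\ref{bound}). We prove that $m=M$ for a class of curves which allows two tangents and any number of branches and of Puiseux pairs (Theorem~\ref{main}). The eigenvalues of the monodromy give the cosine coefficients of the spectrum; we use the sine coefficients. We do not settle the problem in general. The curves which remain are described in Corollary~\ref{cor}.

\section{Fourier coefficients of the spectrum}

Let $C=\{f=0\}\subset(\C^2,0)$ be a reduced curve germ of multiplicity $m\ge2$. Its spectrum is a finite multiset of rational numbers in $(0,2)$, symmetric with respect to $1$. Let $n(\alpha)$ be the multiplicity of $\alpha$ in it, and let $\alpha_1$ be its least element.

Take the minimal embedded resolution for which the strict transform is smooth and the total transform has normal crossings. Let $E_v$, $v\in V$, be the exceptional components, and let $E_o$ be the first one. The dual graph is a tree with root $o$. We add to it an end vertex, called an \emph{arrow}, for each branch of $C$, and write $v\sim w$ for adjacent vertices. Let $N_v$ be the order of $f$ along $E_v$, and put $N_w=1$ for an arrow $w$. One has $N_o=m$ and $N_v>m$ for all other $v\in V$. For $v\in V$ put $\chi_v=2-\#\{w:w\sim v\}$. The neighbours of $o$ correspond to the tangents of $C$.

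We use three known results.

\textbf{I.} By \cite[Theorem 2.1]{SSS}, for $0<\alpha<1$,
$$
n(\alpha)=\sum_{v\in V,\ \alpha N_v\in\Z}\Bigl(-1+\sum_{w\sim v}\{\alpha N_w\}\Bigr)
+\#\{\text{edges } vw:\ \alpha N_v,\alpha N_w\in\Z\},
$$
where $\{x\}$ is the fractional part. Put $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$ and $\saw{x}=0$ for $x\in\Z$. Sharing the last term equally between the two ends of each edge, one gets
\begin{equation}\label{sp}
n(\alpha)=\sum_{v\in V,\ \alpha N_v\in\Z}\Bigl(-\frac{\chi_v}2+\sum_{w\sim v}\saw{\alpha N_w}\Bigr).
\end{equation}

\textbf{II.} By \cite{AC}, the Lefschetz numbers of the powers of the monodromy are
\begin{equation}\label{ac}
\Lambda_k:=1-\sum_{0<\alpha<2}n(\alpha)e^{2\pi\mathrm{i}k\alpha}
=\sum_{v\in V,\ N_v\mid k}\chi_vN_v .
\end{equation}

\textbf{III.} The number $\alpha_1$ is the log canonical threshold of $C$ (see \cite{Ko}). Hence $\alpha_1\le2/m$. If every tangent has multiplicity at most $m/2$ in the tangent cone, then $\alpha_1=2/m$. This follows from inversion of adjunction \cite{Ko} on the exceptional curve of the first blow-up.

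\begin{definition}
For $k\ge1$, let
$$
X_k=\sum_{0<\alpha<1}n(\alpha)\sin2\pi k\alpha,\qquad
\nu_k=\frac{2\pi}k\sum_{d\mid k}\frac{\mu(d)}d\,X_{k/d},
$$
where $\mu$ is the M\"obius function. Let $M(C)$ be the least integer $k\ge2$ such that
$$
\Lambda_k\ne0\qquad\text{or}\qquad\nu_k\le0\qquad\text{or}\qquad k+1>2/\alpha_1 .
$$
\end{definition}

The number $M(C)$ depends only on the spectrum. Fourier transforms of a closely related object, the signature function of a torus knot, were considered in \cite{Bo}.

\begin{remark}
The basic types of \cite{Ke} are the curves $(x^p+y^p)(y^q-x^{2q})=0$. Their spectra are linearly dependent. Indeed, by (\ref{sp}) the sum $n(\alpha)+n(1-\alpha)$ depends only on the denominator of $\alpha\in(0,1)$. So the spectra with all denominators at most $L$ span a space of dimension at most $\frac12\sum_{d\le L}\varphi(d)+O(L)$, which is asymptotic to $3L^2/(2\pi^2)$. They include the spectra of the basic types with $p+2q\le L$, whose number is asymptotic to $L^2/4$.
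\end{remark}

\section{Edges of the dual graph}

For $v\in V$, let $b_v$ be the order of a generic linear function along $E_v$, and let $t_v=N_v/b_v$ be the Hironaka quotient. Thus $b_o=1$ and $t_o=m$. For an arrow $w$, put $b_w=0$ and $t_w=\infty$. We write an edge as $e=(v,w)$, with $v$ nearer to the root, and put
$$
D_e=b_vN_w-b_wN_v,\qquad g_e=\gcd(N_v,N_w).
$$
Note that $g_e$ divides $D_e$. The \emph{path} of a branch $\gamma$ joins the root to the arrow of $\gamma$. Let $m_\gamma$ be the multiplicity of $\gamma$. The following statement is standard (cf.\ \cite{EN}, \cite{FJ}).

\begin{proposition}\label{mass}
The number $D_e$ is the sum of the multiplicities $m_\gamma$ of the branches whose paths contain $e$.
\end{proposition}

\begin{proof}
Let $-s_v$ be the self-intersection number of $E_v$. Intersecting $E_v$ with the divisors of $f$ and of a generic linear function gives
\begin{equation}\label{self}
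s_vN_v=\sum_{w\sim v}N_w,\qquad s_vb_v=\delta_{v,o}+\sum_{w\sim v}b_w .
\end{equation}
Hence $\sum_{w\sim v}(b_vN_w-b_wN_v)=0$ for $v\ne o$. This means that the value of $D$ on the edge entering $v$ is the sum of its values on the edges leaving $v$. If $w$ is the arrow of $\gamma$, then $D_{(v,w)}=b_v=m_\gamma$.
\end{proof}

In particular $t_v\le t_w$, with equality exactly when $D_e=0$. Let $I_e$ be the interval from $t_v/m$ to $t_w/m$, and put $d_e=D_e/m$. The intervals $I_e$ along the path of a branch subdivide $[1,\infty)$. Therefore, for any integrable function $h$,
\begin{equation}\label{total}
\sum_e d_e\int_{I_e}h(\tau)\,d\tau=\int_1^\infty h(\tau)\,d\tau .
\end{equation}

\begin{definition}
Suppose that $C$ has two tangents. An edge $e$ is \emph{resonant} if $D_e=g_e$ and $m/D_e$ is an odd integer. A branch $\gamma$ is resonant if its path contains a resonant edge. In that case let $t_\gamma=t_v$, where $(v,w)$ is the first such edge. Put
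$$
\rho(C)=\sum_{\gamma\ \text{resonant}}\frac{m_\gamma}{t_\gamma}.
$$
\end{definition}

\begin{examples}
\textbf{1.} For two tangents, $D_e<m$ for every edge. So if $m$ is a power of two, there are no resonant edges and $\rho(C)=0$.

\textbf{2.} Since $t_\gamma\ge m$, the number $m\rho(C)$ is at most the total multiplicity of the resonant branches. If $m$ is prime, a resonant edge has $D_e=1$, so resonant branches are smooth. Then $m\rho(C)$ is at most the number of smooth branches.
\end{examples}

\section{Fourier coefficients in terms of the dual graph}

For an edge $e=(v,w)$ and $(p,q)\in\Z^2\setminus\{0\}$, put
$$
c_e(p,q)=\frac1{pq}\quad(pq\ne0),\qquad
c_e(p,0)=\frac{N_w}{p^2N_v},\qquad
c_e(0,q)=\frac{N_v}{q^2N_w}.
$$

\begin{theorem}\label{formula}
For every $k\ge1$,
\begin{equation}\label{nu}
\nu_k=-\sum_{e=(v,w)}\ \sum_{\substack{pN_v+qN_w=k\\ \gcd(p,q)=1}}c_e(p,q).
\end{equation}
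The first sum includes the edges ending in arrows, and the series converge absolutely.
\end{theorem}

\begin{proof}
For all real $x$ one has $\saw{x}=-\sum_{q\ne0}e^{2\pi\mathrm{i}qx}/(2\pi\mathrm{i}q)$, where the series is summed symmetrically. This gives
$$
\sum_{s\bmod N_v}\saw{sN_w/N_v}\sin\frac{2\pi ks}{N_v}
=-\frac1{2\pi}\sum_{\substack{q\ne0\\ qN_w\equiv k\ (\mathrm{mod}\ N_v)}}\frac{N_v}q .
$$
The terms $\chi_v/2$ in (\ref{sp}) do not contribute to $X_k$. We group the other terms by edges, as in the analytic proof of Dedekind reciprocity:
$$
-2\pi X_k=\sum_{e=(v,w)}\Biggl(\
\sum_{\substack{pN_v+qN_w=k\\ q\ne0}}\frac{N_v}q
+\sum_{\substack{pN_v+qN_w=k\\ p\ne0}}\frac{N_w}p\Biggr).
$$
If $w$ is an arrow, the second inner sum does not come from (\ref{sp}), but it is then $\sum_{p\ne0}1/p=0$.

The solutions $(p,q)$, if there are any, are $(p_0+lN_w/g_e,\ q_0-lN_v/g_e)$, $l\in\Z$. A partial sum symmetric in $p$ or in $q$ differs from one symmetric in $l$ by a bounded number of terms, which tend to zero. So the two series can be added term by term. For $pq\ne0$ one has $N_v/q+N_w/p=k/(pq)=O(l^{-2})$. For $pq=0$ the only term present equals $k\,c_e(p,q)$. Hence
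$$
\frac{2\pi X_k}k=-\sum_{e=(v,w)}\ \sum_{pN_v+qN_w=k}c_e(p,q).
$$
The function $c_e$ is homogeneous of degree $-2$. So the solutions in which $p$ and $q$ are both divisible by $d$ contribute $2\pi X_{k/d}/(kd)$ to the right hand side. Multiplying by $\mu(d)$ and summing over $d\mid k$ gives (\ref{nu}).
\end{proof}

\begin{corollary}\label{bound}
For $2\le k<m$ one has $\nu_k>0$. Consequently $m\le M(C)$ for every curve $C$.
\end{corollary}

\begin{proof}
For an edge $(v,w)$ one has $N_v>k$ and $N_w\ne k$. So every solution occurring in (\ref{nu}) has $pq<0$ and contributes a positive number. An edge ending in an arrow has the solution $(1,k-N_v)$, so the sum is not empty. Moreover $\Lambda_k=0$ by (\ref{ac}), and $k+1\le m\le2/\alpha_1$.
\end{proof}

For $k=m$ the root contributes negative terms to (\ref{nu}). To compare them with the others, we write all the terms as integrals. Let $U_e$ be the set of integers
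$$
u=pb_v+qb_w,\qquad\text{where } pN_v+qN_w=m,\quad\gcd(p,q)=1.
$$
Put $\varepsilon_e=0$ if $1\in U_e$, and $\varepsilon_e=1$ otherwise.

\begin{proposition}\label{integral}
If $C$ has two tangents, then $0\notin U_e$ for all $e$, and
\begin{equation}\label{num}
\nu_m=-1+\sum_e d_e\int_{I_e}\Biggl(\sum_{u\in U_e\setminus\{1\}}\frac1{(u\tau-1)^2}-\frac{\varepsilon_e}{(\tau-1)^2}\Biggr)d\tau .
\end{equation}
\end{proposition}

\begin{proof}
For $p,q,u$ as above,
\begin{equation}\label{pq}
uN_v-mb_v=-qD_e,\qquad uN_w-mb_w=pD_e .
\end{equation}
Both edges at the root have $D_e>0$, so $t_v>m$ for all $v\ne o$. If $D_e=0$, then (\ref{pq}) gives $ut_v=m$, which is impossible. So such edges contribute nothing. If $D_e>0$, then $u$ determines $(p,q)$. The value $u=0$ would give $D_e=m\gcd(b_v,b_w)\ge m$, whereas $D_e<m$.

For a solution with $pq\ne0$, the function $u\tau-1$ does not vanish on $I_e$, and (\ref{pq}) gives
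$$
-\frac1{pq}=\frac{D_e^2}{(uN_v-mb_v)(uN_w-mb_w)}
=d_e\int_{I_e}\frac{d\tau}{(u\tau-1)^2}.
$$
This holds also when $w$ is an arrow.

The only solutions with $pq=0$ are $(1,0)$ on the two edges at the root; for them $u=1$. By (\ref{self}) their total contribution is
$$
-\sum_{w\sim o}\frac{N_w}m=-s_o=-1-\sum_{w\sim o}b_w .
$$
For $w\sim o$ one has $b_w=D_{(o,w)}/(t_w-m)$. By Proposition~\ref{mass}, this is the sum of $d_e\int_{I_e}(\tau-1)^{-2}d\tau$ over the edges $e$ beyond $w$. For those edges with $1\in U_e$, this summand cancels the term $u=1$. For the others it gives the term with $\varepsilon_e$ in (\ref{num}).
\end{proof}

\section{Recovering the multiplicity from the spectrum}

\begin{theorem}\label{main}
One has $m=M(C)$ in each of the following cases:
\begin{enumerate}
\item[(a)] the number of tangents of $C$ is not two;
\item[(b)] $C$ has two tangents of equal multiplicities in the tangent cone;
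\item[(c)] $C$ has two tangents and $\rho(C)\le1/20$;
\item[(d)] $C$ has two tangents, and all the branches with one of these tangents become tangent to $E_o$ after the first blow-up.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{bound} it suffices to check one of the three conditions in the definition of $M(C)$ for $k=m$. Cases (a) and (b) follow from the results quoted in Section~1. In case (a), $\Lambda_m=m\chi_o\ne0$. In case (b), $\alpha_1=2/m$. So suppose that $C$ has two tangents of multiplicities $i>j$, $i+j=m$. We show that $\nu_m\le0$ in cases (c) and (d).

\smallskip
\emph{1) Estimates for one edge.} For $\tau\ge1$, put
$$
A(\tau)=\sum_{u\ \mathrm{odd},\ u\ne1}\frac1{(u\tau-1)^2},\qquad
B(\tau)=\sum_{u\ \mathrm{even},\ u\ne0}\frac1{(u\tau-1)^2}.
$$
Both functions decrease, with $A(1)=\pi^2/12<1$ and $B(1)=\pi^2/4-1<3/2$. Integrating term by term, one gets
\begin{gather}
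\int_1^\infty A(\tau)\,d\tau=\frac1{1\cdot2}+\frac1{2\cdot3}+\frac1{3\cdot4}+\ldots=1,\label{intA}\\
\int_\sigma^\infty B(\tau)\,d\tau=\sum_{l\ge1}\frac{2\sigma}{4l^2\sigma^2-1}
\le\frac1\sigma\sum_{l\ge1}\frac2{4l^2-1}=\frac1\sigma\qquad(\sigma\ge1).\label{intB}
\end{gather}
By (\ref{total}) and (\ref{intA}), equation (\ref{num}) can be written as
\begin{equation}\label{h}
\nu_m=\sum_ed_e\int_{I_e}h_e(\tau)\,d\tau,
\end{equation}
where
$$
h_e(\tau)=\sum_{u\in U_e\setminus\{1\}}\frac1{(u\tau-1)^2}-\frac{\varepsilon_e}{(\tau-1)^2}-A(\tau).
$$
Only edges with $D_e>0$ matter, and we consider only these. Since $0\notin U_e$,
\begin{equation}\label{hB}
h_e(\tau)\le B(\tau)-\frac{\varepsilon_e}{(\tau-1)^2}.
\end{equation}

We claim that $h_e\le0$ unless $e$ is resonant. If $1\notin U_e$, this follows from (\ref{hB}): the inequality $|u\tau-1|\ge|u|(\tau-1)$ gives $B(\tau)\le\frac{\pi^2}{12}(\tau-1)^{-2}$.

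Let $1\in U_e$. Then $U_e\subset1+\delta_e\Z$, where $\delta_e=D_e/g_e$. If $\delta_e\ge2$, then
$$
|(1+\delta_el)\tau-1|\ge|(1+2l)\tau-1|\qquad\text{for all } l\ne0,
$$
so $h_e\le0$. If $\delta_e=1$, the integer matrix with rows $(b_v,b_w)$ and $(N_v/D_e,N_w/D_e)$ has determinant $1$. It takes $(p,q)$ to $(u,m/D_e)$. So $D_e$ divides $m$, and $U_e$ is the set of integers prime to $m/D_e$. If $e$ is not resonant, then $m/D_e$ is even, $U_e$ consists of odd numbers, and again $h_e\le0$. This proves the claim. The same matrix shows that $1\in U_e$ for every resonant edge.

For the resonant edges, (\ref{hB}), Proposition~\ref{mass} and (\ref{intB}) give
\begin{equation}\label{res}
\sum_{e\ \text{resonant}}d_e\int_{I_e}h_e\,d\tau
\le\sum_{\gamma\ \text{resonant}}\frac{m_\gamma}m\int_{t_\gamma/m}^\infty B\,d\tau\le\rho(C).
\end{equation}
This already proves the theorem when $\rho(C)=0$.

\smallskip
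\emph{2) The edges on one side of the root.} Consider a tangent of multiplicity $\kappa\ge2$, the corresponding point $P\in E_o$, and the part of the graph over $P$. The point $P$ is blown up in the resolution; let $E_z$ be the new component. Choose coordinates $x,y$ at $P$ with $E_o=\{x=0\}$. Over $P$, the number $b_v$ is the order of $x$ along $E_v$. Let $b'_v$ be the order of $y$.

The pairs $(b_v,b'_v)$ for $o$ and $z$ are $(1,0)$ and $(1,1)$. The chain from $o$ to $z$ arises by blowing up intersection points, and at each such step the pairs add. So $b_vb'_w-b_wb'_v=1$ for each edge $(v,w)$ of the chain, and $b_v\ge2$ at its interior vertices.

On the chain, regard $t_v-m$ as a function of $b'_v/b_v\in[0,1]$ and interpolate linearly. The slope on an edge $e$ is $D_e$. By Proposition~\ref{mass} the slopes do not increase, and the first one is $\kappa$. So the function is concave and vanishes at $0$. In particular
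\begin{equation}\label{tz}
D_{e_z}\le t_z-m\le\kappa,
\end{equation}
where $e_z$ is the last edge of the chain. There are three kinds of edges over $P$.

\begin{itemize}
\item \emph{Edges of a subtree attached to an interior vertex $v$ of the chain.} Such a subtree lies over a point of $E_v$ at which $x$ is a unit times the $b_v$-th power of an equation of $E_v$. All the numbers $b_w$ in it are divisible by $b_v\ge2$. Hence $1\notin U_e$.

\item \emph{Edges beyond $z$.} For these $I_e\subset[t_z/m,\infty)$. For a general $\tau$ in this interval, the sum of $d_e$ over the edges of this kind with $\tau\in I_e$ is $D_{e_z}/m$. By (\ref{tz}) it is at most $\tau-1$.

\item \emph{Edges of the chain.} Their intervals subdivide $[1,t_z/m]$. At both ends of such an edge $e$ one has $N-mb=ab+D_eb'$ with one and the same integer $a$. By concavity $a\ge0$, and $a=0$ only if $D_e=\kappa$. If $a=0$, then $g_e=\gcd(m,\kappa)$. Suppose that $a>0$ and $1\in U_e$. By (\ref{pq}), $D_e$ divides $N-mb$ at both ends. Since $\gcd(b_v,b_w)=1$, it divides $a$. Hence $D_e\le a\le t_v-m$, that is, $d_e\le\tau-1$ on $I_e$.
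\end{itemize}

Thus, for all but finitely many $\tau>1$, one of the following holds for the edges over $P$ with $\tau\in I_e$:
\begin{enumerate}
\item[(i)] there is only one such edge, and it has $1\in U_e$, $D_e=\kappa$ and $\delta_e=\kappa/\gcd(m,\kappa)$;
\item[(ii)] the sum of $d_e$ over those of them with $1\in U_e$ is at most $\tau-1$.
\end{enumerate}

\smallskip
\emph{3) Case (d).} Apply step 2) to the tangent in question; its multiplicity $\kappa$ is at least $2$. The paths of all its branches leave the chain at interior vertices. So $\varepsilon_e=1$ for the edges of these paths over $\tau>t_z/m$. By (\ref{h}), (\ref{hB}), (\ref{total}), (\ref{intB}) and (\ref{tz}),
$$
\nu_m\le\int_1^\infty B\,d\tau-\frac\kappa m\int_{t_z/m}^\infty\frac{d\tau}{(\tau-1)^2}
\le1-\frac\kappa{t_z-m}\le0 .
$$

\smallskip
\emph{4) Case (c).} If $i=2j$, the edge $(o,w)$ corresponding to the second tangent has $D_e=j$, $N_o=3j$ and $N_w=3jb_w+j$. It is resonant, and $\rho(C)\ge1/3$. So $i\ne2j$, and therefore $i/\gcd(m,i)\ge3$.

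Apply step 2) with $\kappa=i$, and let $1<\tau<7/5$. In situation (i), $d_e>1/2$ and $\delta_e\ge3$. Since $(\tau-1)/\tau<2/7$, for all $l\ne0$ one has
$$
\frac{|(1+\delta_el)\tau-1|}{|(1+2l)\tau-1|}\ge\frac{3+2/7}{2+2/7}=\frac{23}{16}>\sqrt2 .
$$
Hence $h_e\le-A/2$ and $d_eh_e\le-A/4$.

In situation (ii), the sum of $d_e$ over the edges under consideration with $1\notin U_e$ exceeds $\frac12-\frac25=\frac1{10}$. For each of them (\ref{hB}) gives $h_e\le\frac32-\frac{25}4$. So the sum of $d_eh_e$ over these edges is less than $-\frac14$, and thus less than $-A/4$.

In both situations the edges used are not resonant. All the other contributions of non-resonant edges to (\ref{h}) are non-positive. Together with (\ref{res}) this gives
$$
\nu_m\le\rho(C)-\frac14\int_1^{7/5}A(\tau)\,d\tau .
$$
The term of $A$ with index $u$ contributes $2/((u-1)(7u-5))$ to the integral. The indices $u=-1,3,-3,5,-5,7,-7$ already give
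$$
\frac1{12}+\frac1{16}+\frac1{52}+\frac1{60}+\frac1{120}+\frac1{132}+\frac1{216}>\frac15 .
$$
Therefore $\nu_m<\rho(C)-1/20\le0$.
\end{proof}

So the spectrum determines the multiplicity among the curves of Theorem~\ref{main}. In the next statement nothing is assumed about the curve of larger multiplicity.

\begin{corollary}\label{cor}
Suppose that reduced plane curve singularities $C$ and $C'$ have the same spectrum and multiplicities $m<m'$. Then $C$ has exactly two tangents, their multiplicities are different, and $\rho(C)>1/20$. Each of the two tangents belongs to a branch whose first strict transform is not tangent to $E_o$. In particular $m$ is not a power of two, and if $m$ is prime, then $C$ has more than $m/20$ smooth branches.
\end{corollary}

\begin{proof}
By Corollary~\ref{bound}, $m<m'\le M(C')=M(C)$. So $C$ belongs to none of the cases of Theorem~\ref{main}. The last assertions follow from the Examples in Section~2.
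\end{proof}

\begin{remarks}
\textbf{1.} For $f=x(y^3-x^6)$, the spectral numbers below $1$ are $\frac37,\frac47,\frac57,\frac67$, with multiplicities $1,1,2,2$. The first non-zero Lefschetz number is $\Lambda_7$. One finds $\nu_2\approx2.12$, $\nu_3\approx3.91$ and $\nu_4\approx-0.24$, so the sign changes at the multiplicity.

\textbf{2.} The equality $m=M(C)$ does not hold for all curves. For $f=x(y^4-x^8)$, the spectral numbers below $1$ are $\frac39,\frac49,\ldots,\frac89$, with multiplicities $1,1,2,2,3,3$. Here $m=5$, all the branches are resonant, $\nu_5\approx0.25$ and $M(C)=6$. This shows a limit of the rule; it does not give two curves with equal spectra and different multiplicities. We do not know whether such a pair exists.
\end{remarks}

\end{document}
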